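# Universal and non-universal tails of probability distributions among two-dimensional turbulent flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail exponents of 1-point distributions in randomly forced α-turbulence. The results hold at any fixed Reynolds number, for smooth white-in-time forcing that excites every mode, however weakly. For every α ≥ 2, which includes the Navier–Stokes equation and the mantle convection model, the $n$-th derivative of the advected scalar exceeds $g$ with probability $\exp(-g^{4/(n+2)+o(1)})$. The exponents are thus 4/3 for the gradient, 1 for the Laplacian and 2/3 for the dissipation, independently of the equation. Higher velocity derivatives have exponents that do depend on α, so no two of these flows share all their 1-point distributions. Matching upper and lower bounds are proved.

---

Turbulence theory expects small-scale statistics to forget how a flow is stirred. Schorghofer [1] asked whether they also forget which equation governs it. In simulations of three two-dimensional flows he found that the normalized probability density functions (PDFs) of scalar derivatives coincide over several standard deviations. His data could not resolve the tails, and could not decide whether all 1-point PDFs agree or only some. Here both questions are treated rigorously, for a continuum of equations that contains two of his three flows. The tail exponents of the scalar derivatives turn out to be universal and non-Gaussian, while certain other PDFs are not universal.

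We consider a mean-zero scalar on the $2\pi$-periodic square,

$$\partial_t\theta+\vec v\cdot\nabla\theta=D\nabla^2\theta-\gamma\Pi\theta+\dot W, \tag{1a}$$

$$\vec v=\nabla^\perp G\theta,\qquad G=(-\nabla^2)^{-\alpha/2},\qquad \nabla^\perp=(-\partial_y,\partial_x). \tag{1b}$$

As in [1], the friction $\gamma\ge0$ acts through the projection $\Pi$ on $0<|k|\le3$. The values $\alpha=1,2,3$ give surface quasi-geostrophic flow, the Navier–Stokes equation and the mantle model [1,2].

We write $\langle\cdot\rangle$ for the spatial average, $\langle f,g\rangle=\langle fg\rangle$, and $\|\cdot\|$ for the $L^2$ norm. Put $\mathcal D=-D\nabla^2+\gamma\Pi$ and $\{f,g\}=\nabla^\perp f\cdot\nabla g$. The form $\langle f,\{g,h\}\rangle$ is antisymmetric in its three arguments. Advection therefore conserves $\langle\theta G\theta\rangle$ and the average of every function of $\theta$.

The forcing is $W=\sum_{k\ne0}b_ke_kB_k(t)$, where $e_k$ is the real orthonormal Fourier basis and the $B_k$ are independent Brownian motions. The $b_k$ decay faster than any power of $|k|$. For lower bounds we also assume

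$$b_k\ge b\,e^{-\rho|k|}\quad\text{for some }b,\rho>0. \tag{2}$$

Any band-limited forcing satisfies (2) after an arbitrarily weak perturbation. The diffusivity $D>0$ is fixed but arbitrary, so there is no restriction on the Reynolds number.

For $\alpha\ge1$, global well-posedness, smoothness and existence of a stationary measure follow by the standard arguments for $\alpha=2$ [3]. Let $\mu$ be any stationary measure on smooth fields. Distributions are averaged over space and over the ensemble:

$$\operatorname{Prob}(|X|>g)=\int\langle 1_{|X|>g}\rangle\,d\mu .$$

We say that $X$ has *tail exponent* $\beta$ if this probability is $\exp(-g^{\beta+o(1)})$ as $g\to\infty$. Normalizing $X$ by its average fluctuation does not change $\beta$.

An *observable of order* $s$ is a field $X=M(-i\nabla)\theta$ whose symbol is homogeneous of degree $s$ and has the form $k_x^jM_0(k)$ or $k_y^jM_0(k)$. Here $j\ge0$ is an integer, and $M_0$ is scalar or vector valued, smooth and nonzero for $k\ne0$. Examples are $\theta$, $v_x$, $\partial_x^n\theta$, $\nabla\theta$, $\nabla^2\theta$ and $\nabla^2v_x$. Put $s_+=\max(s,0)$. We first work at fixed $\alpha$ and compare the flows afterwards.

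**Theorem.** *Assume (2). Let $\alpha\ge2$, or let $\alpha\ge1$ and $s\le0$. Every observable of order $s$ has tail exponent*

$$\beta=\frac{4}{2+s_+}.$$

The earlier rigorous tail estimates for these fields that we know of are upper bounds. They give exponential moments of $L^p$ norms [4] and stretched exponential moments of Sobolev norms [3]. Two physical predictions concern different limits. An instanton approximation gives an exponential tail for coarse-grained vorticity in the inviscid cascade [5]. The dissipation of a passive scalar in a rapidly decorrelating flow has exponent 1/3 at large Péclet number [6].

As for passive scalars, a large gradient is an amplitude divided by a diffusive length. An amplitude $A$ has probability about $e^{-A^2}$, and its strain can compress a front to width $A^{-1/2}$. The difficulty is that an active scalar cannot be prescribed separately from its strain. Creating an unsteady field of size $A$ within one turnover time would cost $e^{-A^3}$. We instead let the noise build a *steady* flow slowly, hold it in place, and release it. A weak instability then splits its separatrices and produces the front at no further cost.

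Below, $A$ is large and $o(\cdot)$ refers to $A\to\infty$. Constants $K$ may depend on everything except $A$. Constants $c$, $C$, and those implied by $O(\cdot)$, depend only on $\alpha$, $\rho$ and $X$. In particular they are independent of the small parameter $\delta$ introduced later.

**Lemma 1 (upper bound).** *Let $X=M(-i\nabla)\theta$, with $M$ smooth away from $0$ and homogeneous of degree $s$. For $\alpha\ge2$ and $\epsilon>0$,*

$$\mu\big(\|X\|_\infty>A^{1+s_+/2+\epsilon}\big)\le e^{-A^2/K}.$$

*For $1\le\alpha<2$ this holds with $s_+$ in place of $s_+/2$. Condition (2) is not needed.*

*Proof.* For even $p$ put $E_p=(1+\|\theta\|_p^p)^{1/p}$. For $p\ge4$, the Poincaré and Hölder inequalities give

$$\|\nabla\theta^{p/2}\|^2\ge\tfrac12\|\theta\|_p^p-K\|\theta\|\,\|\theta\|_p^{p-1}.$$

Itô's formula therefore yields

$$dE_p\le(-E_p/K+KE_2)\,dt+dM_p,\qquad dE_2\le(-E_2/K+K)\,dt+dM_2,$$

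with martingales whose quadratic variations grow at a bounded rate. A positive combination $E$ of $E_p$ and $E_2$ then satisfies $dE\le(-E/K+K)\,dt+dM$. Variation of constants and the exponential martingale inequality give a Gaussian tail for $E$ in the stationary state, and hence for $\sup_{t\le1}E$. So, outside an event of probability $e^{-A^2/K}$,

$$\|\theta\|_p\le A,\qquad \|W\|_{C^{n+2}}\le A\qquad\text{on }[0,1].$$

Let $\tilde\theta=\theta-W$ and $y=\|\tilde\theta\|_{H^n}/A$, with $n\ge2$. The Littlewood–Paley blocks satisfy

$$\|\tilde\theta_N\|_\infty\le KA\min(N^{2/p},N^{1-n}y). \tag{3}$$

For $\alpha\ge2$ and $y\ge1$, summing gives $\|\tilde\theta\|_\infty+\|\nabla\nabla G\tilde\theta\|_\infty\le KAy^{4/(pn)}$. Interpolation gives $\|\tilde\theta\|_{H^{n+1}}^2\ge\|\tilde\theta\|_{H^n}^2y^{2/n}/K$. The usual $H^n$ commutator estimate then reads

$$\dot y\le-y^{1+2/n}/K+KA\,y^{1+4/(pn)}\qquad(y\ge1).$$

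Whatever the initial value, $y(1)\le KA^{np/(2p-4)}$.

Choose $p$ with $p/(p-2)\le1+\epsilon'$, and sum $N^s$ times (3), splitting at $N_0=A^{1/2+\epsilon'}$. The low blocks contribute at most $KAN_0^{s_++2/p}$. The high blocks contribute at most $KAN_0^{s+1}A^{-n\epsilon'/2}$, which is below $A$ for large $n$. Taking $\epsilon'$ small proves the claim.

For $1\le\alpha<2$, write the advection term as $\nabla\cdot(\vec v\theta)$ and use $\|\vec v\theta\|_{H^n}\le K(\|\vec v\|_\infty+\|\theta\|_\infty)\|\theta\|_{H^n}$. The growth term becomes $KA^2y^{1+8/(pn)}$, so $y(1)\le KA^{np/(p-4)}$. Now split at $N_0=A^{1+2\epsilon'}$. ∎

For the lower bound let $\alpha\ge2$ until further notice. Fix a small $\delta>0$ and put $\sigma=\sqrt\delta$. The steady flow will be a critical point of an Arnold functional [7],

$$\mathcal H(\theta)=\Big\langle\tfrac{1-\delta\kappa}{2}\theta^2+\tfrac\delta4\theta^4-\tfrac12\theta G\theta\Big\rangle,\qquad \mathcal H'(\theta)=F(\theta)-G\theta,$$

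where $F(\theta)=(1-\delta\kappa)\theta+\delta\theta^3$. That a quartic term selects between cellular and unidirectional flows is known from Bouchet and Simonnet [8]. We take the sign that disfavors the cellular flow.

Let $\mathcal B$ be the Banach algebra with norm $\sum_k|\hat f_k|e^{(\rho+1)|k|}$, and let $\Theta_0=\cos x+\cos y$.

**Lemma 2 (steady flow).** *There are $\kappa=\frac94+O(\delta)$ and $\Theta=\Theta_0+O(\delta)$ in $\mathcal B$ with $G\Theta=F(\Theta)$. Let $\mathcal L=F'(\Theta)-G$ act on mean-zero functions.*

*(a) $\mathcal L$ has eigenfunctions within $O(\delta)$, in $\mathcal B$, of $\cos x-\cos y$, $\Theta_0$, $\sin x$ and $\sin y$. Their eigenvalues are $-\lambda=-\frac32\delta+O(\delta^2)$, $\frac92\delta+O(\delta^2)$, $0$ and $0$. The rest of the spectrum lies above $1/3$.*

*(b) Let $\chi$ be the first of these eigenfunctions, with $\|\chi\|=1$, and let $P$ be the orthogonal projection on all four. There is a smooth $\varphi$ with*

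$$P\varphi=0,\qquad\|\varphi\|\le C,\qquad\|\{\Theta,\varphi\}+\chi\|\le\delta .$$

*Proof.* Work with functions that are even in $x$ and in $y$, symmetric under $x\leftrightarrow y$, and odd under translation by $(\pi,\pi)$. In this class the shell $|k|=1$ is spanned by $\Theta_0$. Seek $\Theta-\Theta_0$ orthogonal to that shell, and set $\kappa=\langle\Theta^3\Theta_0\rangle$. The equation becomes

$$\Theta-\Theta_0=-\delta(1-G)^{-1}(\Theta^3-\kappa\Theta).$$

This is a contraction in $\mathcal B$, because $1-G\ge\frac12$ off the shell.

The four functions in (a) belong to different symmetry classes under the reflections and the exchange $x\leftrightarrow y$. Perturbation theory for simple eigenvalues therefore applies. The first-order terms follow from $\langle\Theta_0^4\rangle=\frac94$ and $\langle\Theta_0^2(\cos x-\cos y)^2\rangle=\frac14$. The null vectors are $\partial_x\Theta$ and $\partial_y\Theta$.

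Introduce coordinates by $x=\pi-\xi+\zeta$, $y=\xi+\zeta$. The symmetries make $\Theta$ odd and $2\pi$-periodic in both $\xi$ and $\zeta$. Hence $\Theta=-2\sin\xi\sin\zeta\,(1+O(\delta))$, and the flow of $\nabla^\perp G\Theta$ is

$$\dot\xi=-\sin\xi\,(\cos\zeta+O(\delta)),\qquad\dot\zeta=\sin\zeta\,(\cos\xi+O(\delta)), \tag{4}$$

with errors in $C^1$.

Let $\Phi_r$ be the flow of $\nabla^\perp\Theta$. Each regular level set of $\Theta$ is one closed orbit, with period $\tau\le C(1+|\log|\Theta||)$, so $\|\tau\|\le C$. The exchange $x\leftrightarrow y$ preserves this orbit and its time measure, and reverses the sign of $\chi$. Thus $\chi$ averages to zero on the orbit, and $|\int_0^r\chi\circ\Phi_{r'}\,dr'|\le C\tau$ for all $r$. Put

$$\varphi=\frac1R\int_0^R\!\!\int_0^r\chi\circ\Phi_{r'}\,dr'\,dr .$$

Then $|\varphi|\le C\tau$ and $|\{\Theta,\varphi\}+\chi|\le C\tau/R$. Take $R$ large and keep only the part of $\varphi$ that is odd in both $x$ and $y$. This preserves the $L^2$ bounds, since $\{\Theta,\cdot\}$ reverses both parities, and it gives $P\varphi=0$. ∎

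For $\tilde\theta=m\Theta+z$ with constant $m$ we have

$$\{G\tilde\theta,\tilde\theta\}=m\{\Theta,\mathcal Lz\}+\{Gz,z\},\qquad |\langle\phi,\{G\tilde\theta,\tilde\theta\}\rangle|\le C\|\nabla\phi\|_\infty(m\|z\|+\|z\|^2). \tag{5}$$

Now start (1) from $\mu$ and add an adapted control $h$ to its right-hand side. The *cost* of $h$ is $\int\sum_kh_k^2b_k^{-2}\,dt$. By (2), $\Theta$, $\mathcal D\Theta$ and the four eigenfunctions all have finite cost per unit time.

Let $\mathcal E$ be the event

$$\|\theta(0)\|_\infty\le K,\qquad\sup_{t\le1}\|W\|_{C^2}\le1/A .$$

The second condition holds if $\sup_{t\le1}|B_k|\le c/(Ab_k|k|^5)$ for all $k$. Since $\mathbb P(\sup_{t\le1}|B_k|\le r)\ge e^{-C/r^2}$ for all $r>0$, we obtain $\mathbb P(\mathcal E)\ge e^{-KA^2}$. All estimates on $\mathcal E$ below are pathwise and uniform.

Once the amplitude is $A$, we write $\theta=A\vartheta+W$ with $\vartheta=\Theta+w$, and measure time in units of $1/A$. In this *fast time* the uncontrolled equation is

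$$\partial_t\vartheta+(\vec u+\vec U)\cdot\nabla\vartheta=\nu\nabla^2\vartheta+S,\qquad\vec u=\nabla^\perp G\vartheta,\qquad\nu=D/A. \tag{6}$$

Here $\vec U=\nabla^\perp GW/A$, and $S$ collects the friction and the remaining terms in $W$. On $\mathcal E$ we have $\|\vec U\|_\infty\le KA^{-2}$, and $\|S\|_\infty\le K/A$ as long as $\|w\|_\infty\le1$.

**Lemma 3 (build-up).** *There is a control, of cost at most $KA^{2+\sigma}$ on $\mathcal E$, that ends before time $2A^{-\sigma}$ and on $\mathcal E$ produces*

$$\|w-a_0\chi\|_\infty=o(a_0),\qquad a_0=A^{-3/5}.$$

*Proof.* Let $m(t)$ increase linearly from $1$ to $A$ during the time $T_0=A^{-\sigma}$. Write $\theta=\tilde\theta+W$ with $\tilde\theta=m\Theta+z$, and choose

$$h=\dot m\Theta+m\mathcal D\Theta+h_1,\qquad h_1=(\mathcal L+P)^{-1}P\{G\tilde\theta,\tilde\theta\}.$$

Then

$$\partial_tz=-\{G\tilde\theta,\tilde\theta\}+h_1-\mathcal Dz-\{GW,\tilde\theta\}-\{G\theta,W\}-\mathcal DW .$$

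Consider

$$V=m^2[\mathcal H(\Theta+z/m)-\mathcal H(\Theta)]+\tfrac12\|Pz\|^2=\tfrac12\langle z,(\mathcal L+P)z\rangle+\delta\Big\langle\frac{\Theta z^3}{m}+\frac{z^4}{4m^2}\Big\rangle .$$

Since $\mathcal L+P\ge\frac13$, Young's inequality gives $V\ge c(\|z\|^2+\delta\|z\|_4^4/m^2)$. Up to additive constants, the gradient of $V$ is $V'=H+Pz$, where

$$H=mF(\tilde\theta/m)-G\tilde\theta=\mathcal Lz+\delta(3\Theta z^2/m+z^3/m^2).$$

Hölder's inequality gives $\|V'\|_{4/3}\le K(1+V)$ and $\delta\|3\Theta z^2/m+z^3/m^2\|_1\le KV/m$. There are four contributions to $\dot V$.

1. *Advection and feedback.* $H$ is orthogonal to $\{G\tilde\theta,\tilde\theta\}$. The term $-\langle Pz,\{G\tilde\theta,\tilde\theta\}\rangle$ cancels $\langle(\mathcal L+P)z,h_1\rangle$. By (5), what remains is at most $K(V/m)(m\|z\|+\|z\|^2)$.

2. *The change of $m$.* This contributes $-\delta(\dot m/m)\langle\Theta z^3/m+z^4/(2m^2)\rangle\le C\delta(\dot m/m)V$.

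3. *Dissipation.* We have
$$\nabla(H+Gz)=F'(\tilde\theta/m)\nabla z+3\delta(2\Theta z+z^2/m)\nabla\Theta,$$
with $F'\ge\frac12$. Also $(P-G)\nabla^2$ is bounded on $L^2$. Integration by parts gives $\langle H,\nabla^2z\rangle\le KV$ and $\langle V',\nabla^2z\rangle\le KV$. Friction adds at most $K(1+V)^2$.

4. *The terms in $W$.* Antisymmetry gives $\langle H,\{GW,\tilde\theta\}\rangle=\langle GW,\{G\tilde\theta,\tilde\theta\}\rangle$, which is bounded by (5). For the other terms use the bound on $\|V'\|_{4/3}$, and $\|\nabla G\theta\|_4\le K(m+\|z\|)$. Every factor $m\le A$ is multiplied by $\|W\|_{C^2}\le1/A$. The total is at most $K(1+V)^2$.

Thus $\dot V\le C\delta(\dot m/m)V+K(1+V)^2$. The quantity $Y=(1+V)m^{-C\delta}$ satisfies $\dot Y\le KA^{C\delta}Y^2$. Since $A^{C\delta}T_0\to0$, it stays bounded. Hence $\|z\|^2\le A^\sigma$ on $[0,T_0]$, and the cost so far is at most $KA^{2+\sigma}$.

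We next use Nash's smoothing estimate [9]. For any smooth divergence-free drift, the advection-diffusion propagator over a time $r\le1$ maps $L^p$ to $L^\infty$ with norm at most $Kr^{-1/p}$, where $K$ is independent of the drift. The equation for $z$ has drift $\vec v$ and source

$$h_1-m\{G(z+W),\Theta\}-\vec v\cdot\nabla W-\gamma\Pi z-\mathcal DW,$$

whose $L^{32}$ norm is at most $KA^{1+\sigma/2}$. Duhamel's formula over the last interval of length $r=A^{-2/3}$ gives

$$\|z(T_0)\|_\infty\le K\big(r^{-1/2}A^{\sigma/2}+r^{31/32}A^{1+\sigma/2}\big)\le A^{3/8}.$$

That is, $\|w\|_\infty\le A^{-5/8}$.

Finally apply $h=A^{8/5}\chi$ for a time $A^{-6/5}$, at cost $KA^2$. This adds a source $a_0A^{1/5}\chi$ to (6) for a fast time $A^{-1/5}$. The difference $\tilde w=w-a_0A^{1/5}t\chi$ solves an advection-diffusion equation with source $O(\|\tilde w\|_\infty+a_0)$. The maximum principle gives $\|\tilde w\|_\infty\le K(A^{-5/8}+a_0A^{-1/5})=o(a_0)$. ∎

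The control is now switched off, and fast time is reset to zero. Put

$$a=\langle\chi,w\rangle,\qquad J(t)=\int_0^ta,\qquad\vec u'=\nabla^\perp Gw .$$

The next argument follows the method of Grillakis, Shatah and Strauss [10], in which a single negative direction of a conserved functional forces growth. Related criteria for plane Euler flows are due to Lin [11]. We need to know in addition that the growth is slow.

**Lemma 4 (instability).** *The amplitude $a$ first reaches $A^{-\sigma}$ at a time $T_*$ with $\log A\le T_*\le K\log A$. On $[0,T_*]$,*

$$a\ge a_0/2,\qquad J+\|w\|_\infty\le Ca/\sigma,\qquad\|Pw\|+\|\vec u'\|_\infty\le Ca,$$

$$\|\partial_tPw\|\le C\sigma a,\qquad\|\nabla G(1-P)w\|_\infty\le C\sigma^{2/5}a .$$

*Proof.* We use a continuity argument. Suppose that $a_0/3\le a\le A^{-\sigma}$ and $J+\|w\|_\infty\le a/\delta$ up to time $t$. These inequalities are strict initially.

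Advection by $\vec u$ conserves $\mathcal H(\vartheta)$, and $|\mathcal H'(\vartheta)|\le C\|w\|_\infty$. Using item 3 above with $m=1$, we find

$$\frac{d\mathcal H}{dt}\le K(A^{-1}\|w\|_\infty+A^{-2})\le Ka/A .$$

The total increase of $\mathcal H$ is thus at most $KJ/A=o(a^2)$. Since $\mathcal H(\vartheta)-\mathcal H(\Theta)=\frac12\langle w,\mathcal Lw\rangle+O(\|w\|_\infty^3)$, it follows that

$$\langle w,\mathcal Lw\rangle\le-\lambda a_0^2+o(a^2).$$

The left side equals $-\lambda a^2+Q$, where $Q\ge0$ is the contribution of the complement of $\chi$. Hence $a\ge a_0/2$ and $Q\le2\delta a^2$. The spectral gap then gives

$$\|(1-P)w\|+\|\mathcal Lw\|\le C\sigma a. \tag{7}$$

By (5) and (6), every fixed smooth $\phi$ satisfies

$$\frac d{dt}\langle\phi,w\rangle=\langle\{\Theta,\phi\},\mathcal Lw\rangle+o(a).$$

Taking the four eigenfunctions for $\phi$ gives $\|\partial_tPw\|\le C\sigma a$. Taking the function $\varphi$ of Lemma 2 gives

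$$\frac d{dt}\langle\varphi,w\rangle=\lambda a+O(\delta\sigma a)\ge\delta a .$$

But $|\langle\varphi,w\rangle|\le C\sigma a$ by (7), because $P\varphi=0$. Integration yields $J\le Ca/\sigma$, and then $\|Pw\|\le Ca_0+C\sigma J\le Ca$.

The operator $\nabla G$ maps $L^{5/2}$ to $L^\infty$. Interpolating between (7) and $\|w\|_\infty\le a/\delta$ gives

$$\|\nabla G(1-P)w\|_\infty\le C\sigma^{4/5}\delta^{-1/5}a=C\sigma^{2/5}a .$$

Thus $\|\vec u'\|_\infty\le Ca$. The maximum principle for $w$, whose source is $O(a)$, gives $\|w\|_\infty\le Ca_0+CJ\le Ca/\sigma$. This improves the assumed bounds and closes the argument.

Finally,

$$\dot J\ge c\sigma J,\qquad|\dot a|\le C\sigma a. \tag{8}$$

The first inequality bounds $T_*$ from above and the second from below. ∎

It remains to turn this slow growth into a sharp front. The mechanism is separatrix splitting, measured by a Melnikov integral [12]. Saddles of flows near the first shell have been used before to obtain superlinear gradient growth for the unforced Euler equation [13].

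**Lemma 5 (front).** *For every $T\in[T_*-1,T_*]$, both $\|\partial_x\vartheta(T)\|_\infty$ and $\|\partial_y\vartheta(T)\|_\infty$ are at least $A^{1/2-C\sigma}$.*

*Proof.* The Feynman–Kac formula for (6) gives

$$\vartheta(\vec x,T)=\mathbb E_\omega\,\vartheta(Y(0)+\omega(0),0)+o(A^{-1/2}).$$

Here $\omega$ is an auxiliary Brownian path of diffusivity $\nu$, run backward from $T$, and

$$\dot Y=(\vec u+\vec U)(Y+\omega,t),\qquad Y(T)=\vec x .$$

Except with probability $1/A$, we have $\sup|\omega|\le A^{-1/2}\log^2A$. For $\alpha\ge2$ a bounded scalar generates a log-Lipschitz velocity. On these paths, therefore,

$$|\dot Y-\vec u(Y,t)|\le\eta:=A^{-1/2}\log^4A .$$

Call any curve with this property a *pseudo-orbit*. The value $\vartheta(\vec x,T)$ equals an average of $\Theta(Y(0))$ over pseudo-orbits ending at $\vec x$, up to $O(\eta)$. Along each of them

$$\frac d{dt}\Theta(Y)=\vec u'\cdot\nabla\Theta+O(\eta),\qquad|\Theta(Y(t))-\Theta(Y(0))|\le CJ(t)+C\eta T. \tag{9}$$

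We shall find two nearby endpoints with different values of $\Theta(Y(0))$. Put

$$\ell=A^{-1/2+\sigma},\qquad t_1=T-(\tfrac12-\tfrac\sigma2)\log A,\qquad t_2=t_1+\tfrac\sigma4\log A .$$

By (8), $A^{-C\sigma}\le a\le A^{-\sigma}$ on $[t_1,T]$. In particular $\ell$ and $\eta T$ are $o(a)$ there.

Work in the box $|\xi|,|\zeta|\le\sigma$ around the saddle of (4), in backward time $r=T-t$. A pseudo-orbit in the box satisfies $d|\zeta|/dr\le-\frac12|\zeta|+Ca$. If $|\zeta(T)|\le\ell$, then (8) gives

$$|\zeta(t)|\le Ca(t) \tag{10}$$

for as long as it remains in the box and $t\ge t_1$.

Now consider exact orbits of $\vec u$ with $\zeta(T)=0$ and $|\xi(T)|\le A^{-\sigma/2}$. At $|\xi|=A^{-\sigma/2}$ the backward flow points strictly outward. By connectedness, one such orbit $Z$ stays in $|\xi|\le A^{-\sigma/2}$ throughout $[t_1,T]$.

For a pseudo-orbit $Y$ put $\Delta=Y-Z$. The log-Lipschitz estimate and $\|w\|_\infty\le KA^{-\sigma}$ imply $|\vec u'(Y)-\vec u'(Z)|\le\delta|\Delta|+\eta$. Inside the box, (4) therefore gives

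$$\frac{d\Delta_\xi}{dr}=\Delta_\xi+O(\delta|\Delta|+\eta),\qquad\frac{d\Delta_\zeta}{dr}=-\Delta_\zeta+O(\delta|\Delta|+\eta). \tag{11}$$

The first endpoint is $Z(T)$. For it, (11) gives $|\Delta|\le C\eta e^{(1+C\delta)r}=o(1)$ on $[t_1,T]$. All its pseudo-orbits thus stay in the box back to time $t_1$. By (8)–(10),

$$|\Theta(Y(0))|\le CJ(t_1)+C\eta T=o(J(t_2)). \tag{12}$$

Here we used $a(t)\le CJ(t)$ for $t\ge1$, which follows from (8).

The second endpoint has $\Delta(T)=(\ell,\pm\ell)$. Depending on the sign, this is a displacement by $2\ell$ along the $x$ or the $y$ axis. Since $\eta=o(\ell)$, system (11) preserves the region $\Delta_\xi\ge\max(|\Delta_\zeta|,\ell)$, and there

$$\ell e^{(1-C\delta)r}\le\Delta_\xi\le\ell e^{2r}.$$

So $Y$ leaves the box at $(\sigma,0)+o(1)$, after a backward time between $c\log A$ and $(1+C\delta)(\frac12-\sigma)\log A$.

Let $\Gamma(r)$ be the heteroclinic orbit of (4) along $\zeta=0$, parametrized forward in time with $\xi=\pi/2$ at $r=0$. It runs from $(x,y)=(0,\pi)$ to $(\pi,0)$. By Gronwall's inequality there is a time $t_3\ge t_2$, within $K$ of the exit time, such that

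$$Y(t_3+r)=\Gamma(r)+o(1)\qquad(|r|\le L)$$

for any fixed $L$. Put $a_3=a(t_3)$. We estimate three pieces of the history of $\Theta(Y)$.

*After the passage.* For large $L$, (8) and (10) give

$$|\Theta(Y(t_3+L))|\le Ce^{-L/2}e^{C\sigma L}a_3 .$$

*Before the passage.* By (8), (9) and Lemma 4,

$$|\Theta(Y(t_3-L))-\Theta(Y(0))|\le C\sigma^{-1}e^{-c\sigma L}a_3+o(a_3).$$

*During the passage.* Let $\phi=GPw(t_3)$. Lemma 4 gives

$$\|\vec u'(t_3+r)-\nabla^\perp\phi\|_\infty\le C(\sigma^{2/5}+\sigma|r|)e^{C\sigma|r|}a_3 .$$

Also $|\nabla\Theta(\Gamma(r))|\le Ce^{-|r|/2}$. Since $\Theta=0$ on $\Gamma$,

$$\{\phi,\Theta\}(\Gamma(r))=-\frac1{F'(0)}\frac d{dr}\phi(\Gamma(r)).$$

Integrating (9), we obtain

$$\Theta(Y(t_3+L))-\Theta(Y(t_3-L))=\frac{\phi(0,\pi)-\phi(\pi,0)}{F'(0)}+O\big((\sigma^{2/5}+e^{-L/2})a_3\big).$$

Up to $O(\delta a_3)$, the function $\phi$ is $a_3(\cos x-\cos y)$ plus a combination of $\Theta_0$, $\sin x$ and $\sin y$. The last three vanish at both saddles. The main term is therefore $4a_3+O(\delta a_3)$.

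With $\delta$ small, and then $L$ large, the three pieces give

$$\Theta(Y(0))\le-3a_3\le-c\sigma J(t_3)\le-c\sigma J(t_2).$$

Compare this with (12). The values of $\vartheta(T)$ at the two endpoints differ by at least $c\sigma J(t_2)\ge A^{-C\sigma}$. Their distance is $2\ell$, and the mean value theorem finishes the proof. ∎

*Proof of the Theorem.* Lemma 1 gives the upper bound on the probabilities.

For the lower bound, switch the control off if its cost ever reaches $A^{2+3\sigma/2}$. This never happens on $\mathcal E$. By Girsanov's theorem there is a measure $\mathbb Q$ under which the controlled process is a stationary solution of the uncontrolled equation (1). The cost bound gives $\mathbb E_{\mathbb P}[d\mathbb P/d\mathbb Q]\le\exp(A^{2+3\sigma/2})$. By Cauchy–Schwarz,

$$\mathbb Q(\mathcal E)\ge\mathbb P(\mathcal E)^2\exp(-A^{2+3\sigma/2}).$$

On $\mathcal E$, Lemmas 3–5 show that $\theta$ spends a time at least $1/A$, within $[0,1]$, in the set

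$$\mathcal S=\Big\{\|\theta-A\Theta\|_\infty\le A^{1-\sigma/2},\quad\|\partial_x\theta\|_\infty,\ \|\partial_y\theta\|_\infty\ge A^{3/2-C\sigma}\Big\}.$$

Stationarity and Fubini's theorem give

$$\mu(\mathcal S)\ge\mathbb Q(\mathcal E)/A\ge\exp(-A^{2+2\sigma}).$$

Apply Lemma 1 with $A^{1+2\sigma}$ in place of $A$. On at least half of $\mathcal S$, by measure, we also have

$$\|\nabla^2\theta\|_\infty\le A^{2+5\sigma},\qquad\|\nabla X\|_\infty\le A^C .$$

Take such a field, and suppose the symbol of $X$ is $k_x^jM_0$. The other case is identical.

If $s\le0$, the Fourier coefficient at $k=(1,0)$ gives $\|X\|_\infty\ge cA$.

If $s>0$, use $\|\partial_x\theta_N\|_\infty\le C\min(NA,N^{-1}A^{2+5\sigma})$. It shows that some dyadic $N=A^{1/2+O(\sigma)}$ has $\|\partial_x\theta_N\|_\infty\ge A^{3/2-C\sigma}$. Bernstein's inequality for $j=0$, and the Landau–Kolmogorov inequality in $x$ for $j\ge2$, then give

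$$\|\partial_x^j\theta_N\|_\infty\ge A^{1+j/2-C\sigma}.$$

Since $M_0$ does not vanish, $\|\partial_x^j\theta_N\|_\infty\le CN^{j-s}\|X\|_\infty$.

In both cases $\|X\|_\infty\ge A^{1+s_+/2-C\sigma}$. The bound on $\nabla X$ makes $|X|$ exceed half its maximum on a disc of radius $A^{-C}$. Hence

$$\operatorname{Prob}\big(|X|>\tfrac12A^{1+s_+/2-C\sigma}\big)\ge A^{-C}\exp(-A^{2+2\sigma}).$$

This holds for all large $A$, and $\sigma$ is arbitrarily small. The theorem follows for $\alpha\ge2$.

For $1\le\alpha<2$ and $s\le0$, only the $L^2$ part of Lemma 3 is needed, with $\delta=0$ and any small $\sigma>0$. Then $\Theta=\Theta_0$, $P$ projects on $|k|=1$, and $V=\frac12\langle z,(1-G+P)z\rangle$. Diffusion decreases $V$. The other terms are bounded using $\|V'\|\le K\|z\|$ and $\|\nabla Gz\|\le\|z\|$. This gives $\dot V\le K(1+V)^2$, and therefore

$$\mu(\|\theta-A\Theta_0\|\le K)\ge\exp(-A^{2+2\sigma}).$$

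The argument above for $s\le0$ concludes the proof. ∎

We can now compare the flows. A derivative of $\theta$ has the same order for every $\alpha$, whereas an $n$-th derivative of the velocity has order $n+1-\alpha$. The theorem gives the following tail exponents.

| Quantity | $\alpha=2$ | $\alpha=3$ | General $\alpha\ge2$ |
|---|---|---|---|
| $\theta$, $v_x$, $\lvert\vec v\rvert$ | 2 | 2 | 2 (also for $1\le\alpha<2$) |
| $\partial_x\theta$ | 4/3 | 4/3 | 4/3 |
| $D\lvert\nabla\theta\rvert^2$ | 2/3 | 2/3 | 2/3 |
| $\nabla^2\theta$ | 1 | 1 | 1 |
| $\partial_x^n\theta$ | $4/(n+2)$ | $4/(n+2)$ | $4/(n+2)$ |
| $\partial_yv_x$ | 2 | 2 | 2 |
| $\nabla^2v_x$ | **4/3** | **2** | $4/\max(2,5-\alpha)$ |

The first four rows cover the quantities for which [1] reports a collapse. Their exponents are independent of $\alpha\ge2$, of the Reynolds number, of the friction, and of the forcing spectrum within (2).

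The last row settles the alternative left open in [1], for the forcings considered here. The normalized distributions of $\nabla^2v_x$ in the Navier–Stokes and mantle flows are different, whatever their two Reynolds numbers. More generally, $\partial_y^nv_x$ has exponent $4/(n+3-\alpha)$ once $n+1\ge\alpha$. No two distinct values of $\alpha\ge2$ therefore share all their 1-point distributions.

Three limitations should be stated.

- The results concern $g\to\infty$ at fixed $D$. They do not prove the observed collapse of the cores, nor say where the asymptotic regime begins. For instance, the measured PDF of $\partial_yv_x$ is visibly non-Gaussian at a few standard deviations [14], although its far exponent is 2.
- For strictly band-limited forcing, as used in [1], only the upper bounds are proved.
- For $1\le\alpha<2$, including surface quasi-geostrophic flow, the exponents of scalar derivatives remain open. Lemma 1 gives only $\operatorname{Prob}(|X|>g)\le\exp(-g^{2/(1+s)-o(1)})$ for order $s>0$.

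For $\alpha\ge2$, universality across equations is thus exact for the tail exponents of the scalar and its derivatives, and it fails for higher derivatives of the velocity. The common exponents have a dynamical origin. Each of these flows can store a large amplitude in a nearly neutral cellular state, and release it into a front whose width is set by the balance of strain and diffusion.
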